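# Resonant leptogenesis at strong washout: a uniform Boltzmann limit and the regulator of the final asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract:** Resonant leptogenesis at strong washout is often described by a decay asymmetry with an effective regulator $A_{\rm eff}$. This description needs all heavy-neutrino modes to relax quickly, and it omits the back-reaction of the lepton charges on the flavor coherence. We remove both restrictions. For two quasi-degenerate neutrinos with thermal initial abundance, we prove that the non-relativistic density matrix equations give the same final asymmetry as an explicit Boltzmann system with a single decaying species. The relative error vanishes at strong washout, uniformly in the mass splitting and in all Yukawa couplings. When all modes are fast, $A_{\rm eff}$ cancels from the final asymmetry. It is replaced by a smaller regulator, whose scale is set by the diagonal entries of the light-neutrino mass matrix. When one mode is slow, we find the sharp threshold at which the late-time approximation fails.

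**Contents:** 1. Introduction · 2. A short history of the strong washout approximation · 3. Overview of the kinetic description · 4. Density matrix versus Boltzmann · 5. Strong washout approximation · 6. Conclusion

## 1. Introduction

We consider the type I seesaw model with two singlet neutrinos,

$$\mathcal L\supset-\tfrac12M_i\bar N_i^cN_i-\lambda_{\alpha i}\bar\ell_\alpha\phi^cN_i+{\rm h.c.},$$

whose masses are close to their mean $\bar M$. We write $Y=\lambda^\dagger\lambda$ and $\Delta M^2=M_2^2-M_1^2$. The central result of Ref. [1] is that the saturated resonance can be described by the decay asymmetry

$$\epsilon_\alpha=\frac{{\rm Im}(\lambda_{\alpha1}\lambda_{\alpha2}^*)\,{\rm Re}Y_{12}\,{\rm tr}Y}{8\pi Y_{11}Y_{22}}\,\frac{\bar M^2\Delta M^2}{(\Delta M^2)^2+A_{\rm eff}^2},\qquad A_{\rm eff}=\frac{\bar M^2{\rm tr}Y}{8\pi}\Big(1-\frac{({\rm Re}Y_{12})^2}{Y_{11}Y_{22}}\Big)^{1/2}.\tag{1}$$

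At strong washout, Eq. (1) is combined with the washout by inverse decays. This is expected to work when the slowest heavy-neutrino mode relaxes much faster than the expansion.

The prescription leaves two gaps. First, the relaxation criterion fails where $\epsilon_\alpha$ is largest. Second, the lepton charges themselves induce coherence between $N_1$ and $N_2$, and this effect does not become small as the washout grows.

Here we obtain one formula for the final asymmetry that covers both situations, with a proven error bound. It is stated in Eqs. (13) and (14). One consequence is that, for fast relaxation, the final asymmetry follows from Eq. (1) with the replacement

$$A_{\rm eff}\ \to\ A_\star=\frac{\bar M^3}{4\pi v_{\rm EW}^2}\Big(\sum_\alpha\frac{|(M_\nu)_{\alpha\alpha}|^2}{p_\alpha}\Big)^{1/2}\Big(1-\frac{({\rm Re}Y_{12})^2}{Y_{11}Y_{22}}\Big)^{1/2}.\tag{2}$$

Here $M_\nu=-v_{\rm EW}^2\lambda\lambda^T/(2\bar M)$ is the seesaw mass matrix at zeroth order in the splitting, $v_{\rm EW}=246$ GeV, and $p_\alpha=\sum_i|\lambda_{\alpha i}|^2/{\rm tr}Y$.

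Section 2 reviews earlier work, and Sec. 3 sets up the kinetic equations. The main result is stated and proven in Sec. 4. Its consequences are derived in Sec. 5, and we conclude in Sec. 6.

## 2. A short history of the strong washout approximation

The density matrix equation for the heavy neutrinos was derived on the closed time path by Garbrecht and Herranen [2]; see also Ref. [3]. Iso and Shimada [4] proposed to drop its time derivative. Garbrecht, Gautier and Klarić [5] obtained Eq. (1) and the relaxation criterion in this way.

Blanchet, Hambye and Josse-Michaux [6] showed from $\Delta L=2$ scattering rates that interference suppresses the washout when lepton number is approximately conserved. Effective washout factors were developed further in Refs. [7, 8]. In density matrix equations, this physics is carried by a back-reaction term [9]. The suppression itself is therefore known.

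More recent treatments [10, 11] solve the coupled quantum kinetic equations numerically. The Boltzmann limit derived in Ref. [10] assumes fast oscillations, and Ref. [11] finds that Eq. (1) fails for nearly aligned couplings. Fast modes were eliminated for relativistic neutrinos in Ref. [12], and sources with memory appear in Refs. [13, 14].

To our knowledge, none of these works gives a reduction that holds uniformly in the parameters, or an error bound for the final asymmetry. These are our additions, together with Eq. (2) and the threshold of Sec. 5.1. The efficiency factor below is the standard one [15], and one step of the proof uses the cross-term method of hypocoercivity [16].

## 3. Overview of the kinetic description

### 3.1 Density matrix equations

Let $z=\bar M/T$, and let $H$ be the Hubble rate at $z=1$. A dot denotes the derivative with respect to $\tau=(z^2-1)/2$, and densities are in units of $T^3$. With modified Bessel functions $\mathcal K_n$, we define

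$$\nu=\frac{z^2\mathcal K_2(z)}{2\pi^2},\qquad u=-\dot\nu=\frac{z\mathcal K_1(z)}{2\pi^2},\qquad I=\int_\tau^\infty\nu\,d\tau'=\frac{z^3\mathcal K_3(z)}{2\pi^2}.$$

Thus $\nu$ is the equilibrium density of one helicity state. The rate matrices are $(\Gamma_\alpha)_{ij}=\bar M\lambda_{\alpha i}^*\lambda_{\alpha j}/(8\pi H)$ and $\Gamma=\sum_\alpha\Gamma_\alpha$.

The deviation $\delta n$ of the heavy-neutrino density matrix from equilibrium and the charges $L_\alpha=n_{L\alpha}-n_B/3$ obey

$$\begin{aligned}\dot{\delta n}&=-\tfrac iH[M,\delta n]-\tfrac12\{{\rm Re}\,\Gamma,\delta n\}+u\,\mathbb 1+i\nu\sum_\alpha\mu_\alpha\,{\rm Im}\,\Gamma_\alpha,\\ \dot L_\alpha&=2i\,{\rm tr}({\rm Im}\,\Gamma_\alpha\,\delta n)-2\nu\mu_\alpha\,{\rm tr}\,\Gamma_\alpha,\qquad \mu=\Omega L.\end{aligned}\tag{3}$$

Here $\mu_\alpha$ is the sum of the lepton and Higgs chemical potentials divided by $T$. The susceptibility matrix $\Omega$ is constant, symmetric and positive definite. For the spectator processes of Ref. [1],

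$$\Omega=\frac1{358}\begin{pmatrix}1017&36&36\\36&844&128\\36&128&844\end{pmatrix}.$$

The last term in the first line of Eq. (3) is the back-reaction. It follows by linearizing the inverse-decay gain term $\frac\nu2\sum_\alpha(e^{\mu_\alpha}\Gamma_\alpha+e^{-\mu_\alpha}\Gamma_\alpha^*)$, and it is the non-relativistic form of the corresponding term in Ref. [10]. Without it, Eq. (3) is the system of Ref. [1], except that our washout term contains $\mathcal K_2$ in place of $\mathcal K_1$. The two agree in the non-relativistic limit.

We start from equilibrium, with $\delta n=0$ and $L=0$ at $z=1$.

### 3.2 Parametrization

Since $\Gamma_\alpha$ has rank one, we can write

$$\Gamma_\alpha=Kp_\alpha(\mathbb 1+c_\alpha\sigma_1+s_\alpha\sigma_2+a_\alpha\sigma_3),\qquad a_\alpha^2+c_\alpha^2+s_\alpha^2=1,$$

where $K=\frac12{\rm tr}\,\Gamma$ is the mean washout parameter. We define

$$a=\sum_\alpha p_\alpha a_\alpha,\quad c=\sum_\alpha p_\alpha c_\alpha,\quad b^2=a^2+c^2,\quad q_\alpha=p_\alpha s_\alpha,\quad \zeta=\sum_\alpha p_\alpha s_\alpha^2,\quad X=\frac{M_2-M_1}{KH}.$$

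Convexity gives $\zeta\le1-b^2$. With $\delta n=r_0\mathbb 1+\sum_kr_k\sigma_k$, Eq. (3) becomes

$$\begin{aligned}\dot r_0&=-K(r_0+cr_1+ar_3)+u,&\dot r_1&=-K(r_1+cr_0-Xr_2),\\ \dot r_3&=-K(r_3+ar_0),&\dot r_2&=-K(r_2+Xr_1-\nu\,q\cdot\mu),\end{aligned}\tag{4}$$

together with $\dot L_\alpha=4K(q_\alpha r_2-\nu p_\alpha\mu_\alpha)$. We assume that all $p_\alpha>0$. We also assume $cX\ne0$ and $q\neq0$, since no asymmetry is produced otherwise.

The characteristic polynomial of Eq. (4), with Laplace variable $K(x-1)$, is

$$D(x)=x^2(x^2-b^2)+X^2(x^2-a^2)=(x^2-\eta^2)(x^2+\omega^2),\qquad\eta,\omega\ge0.$$

Equivalently, $\eta=|{\rm Im}\sqrt{(X+ia)^2-c^2}|$. From $D(b)=c^2X^2>0$ we have $\eta\le b$. The width of the longer-lived eigenstate, in units of $H$, therefore satisfies

$$\gamma\equiv K(1-\eta)\ \ge\ K(1-b)\ \ge\ K\zeta/2.\tag{5}$$

In these variables,

$$\epsilon_\alpha=\frac{cX}{D(1)}\,q_\alpha,\qquad g\equiv\frac{1-b^2}{D(1)}=\frac{A_{\rm eff}^2}{(\Delta M^2)^2+A_{\rm eff}^2}.\tag{6}$$

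Finally, we introduce the washout matrix without and with interference, and an effective washout parameter:

$$W_0=4K\,{\rm diag}(p_\alpha),\qquad W=W_0-4Kg\,qq^T,\qquad K_{\rm eff}=K(1-g\zeta).\tag{7}$$

The matrix $W$ is positive definite because $g\zeta<1$. It satisfies $Ws=4K_{\rm eff}\,q$.

### 3.3 Memory kernels

Solving Eq. (4) by Laplace transformation gives

$$r_2=\frac{cX}{KD(1)}\,\rho*u+G*(\nu\,q\cdot\mu),$$

where $*$ denotes convolution on $[0,\tau]$. The transforms of $\rho$ and $G$ are $D(1)x/D(x)$ and $x(x^2-b^2)/D(x)$. Hence

$$\rho(t)=KD(1)\,e^{-Kt}\,\frac{\cosh\eta Kt-\cos\omega Kt}{\eta^2+\omega^2},\qquad G(t)=Ke^{-Kt}\cos\omega Kt-\beta\rho(t),\tag{8}$$

with $\beta=(b^2-\eta^2)/D(1)\ge0$. The point $\eta=\omega=0$ is included by continuity.

We have $\rho\ge0$, $\int\rho=1$ and $\int G=g$. Since $0\le g=(1+\omega^2)^{-1}-\beta$, it follows that $\beta\le1$ and $\int|G|\le2$.

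From now on, $C$ denotes positive constants that depend only on $\Omega$ and may change from line to line. We set

$$h(t)=\gamma e^{-\gamma t},\quad\gamma'=\min(\gamma,K/4),\quad h'(t)=\gamma'e^{-\gamma't},\quad\psi(t)=\int_t^\infty(\rho-h),\quad\Psi(t)=\int_t^\infty G.$$

The kernels obey the uniform bounds

$$\rho\le Ch',\qquad|\psi|\le Ch'/K,\qquad|\Psi|\le Ce^{-\gamma't}.\tag{9}$$

To see this, suppose first that $\eta\le1/2$, so that $\gamma'=K/4$. In Eq. (8), split the factor $1+\omega^2$ of $D(1)$ into its two terms. This gives $\rho\le K(2+K^2t^2/2)e^{-Kt/2}$, which implies the first two bounds.

For $\eta\ge1/2$, write

$$\rho=Bh+2B\gamma\,e^{-Kt}\big(\tfrac12e^{-\eta Kt}-\cos\omega Kt\big),\qquad B=\frac{1+\eta}2\Big(1+\frac{1-\eta^2}{\eta^2+\omega^2}\Big).$$

Here $|B-1|\le C\gamma/K$. Thus $\rho\le Ch$ and $|\psi|\le Ch/K$, while $h\le4h'$. In both cases, the third bound follows from the first and Eq. (8).

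It is convenient to rescale the asymmetry. Define

$$Z=\frac{D(1)}{4cX}\,\Omega^{1/2}L,\qquad v=\Omega^{1/2}q,\qquad\tilde W_0=\Omega^{1/2}W_0\,\Omega^{1/2},\qquad\tilde W=\Omega^{1/2}W\Omega^{1/2}.$$

Equation (3) is then exactly equivalent to

$$\dot Z=v\,y-\nu\tilde W_0Z,\qquad y=\rho*u+G*m,\qquad m=4K\nu\,v\cdot Z.\tag{10}$$

Let $d_i$ be the eigenvalues of $\tilde W_0$, and $v_i$ the components of $v$ in its eigenbasis. Integrating the first equation gives

$$m=\sum_i\zeta_i\,\mathcal P_{d_i}y,\qquad(\mathcal P_wy)(\tau)=w\nu(\tau)\int_0^\tau e^{-w[I(\tau')-I(\tau)]}\,y(\tau')\,d\tau',\tag{11}$$

where $\zeta_i=4Kv_i^2/d_i$ and $\sum_i\zeta_i=\zeta$. The operator $\mathcal P_w$ preserves positivity, is a contraction on $L^1$, and satisfies $\mathcal P_w\nu\le\nu$. We also note that $|v|^2\le C\zeta$.

## 4. Density matrix versus Boltzmann

We compare Eq. (3) with the Boltzmann system

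$$\dot n=-\gamma(n-\nu),\qquad\dot L^{\rm B}=4\epsilon\,\gamma(n-\nu)-\nu W\Omega L^{\rm B},\tag{12}$$

with $n=\nu$ and $L^{\rm B}=0$ initially. Its decay flux is $\Phi=\gamma(n-\nu)=h*u$. With $\chi_w=e^{-wI}$, the solution is

$$L^{\rm B}(\infty)=4\,\mathcal E(W\Omega,\gamma)\,\epsilon,\qquad\mathcal E(w,\gamma)=\int_0^\infty\chi_w\Phi\,d\tau.\tag{13}$$

The eigenvalues $w_j$ of $W\Omega$ are those of $\tilde W$. We call the smallest one $w_{\min}$.

**Main result:** *There are constants $C$ and $K_0$, depending only on $\Omega$, with the following property. For all Yukawa couplings and mass splittings with $K_{\rm eff}\ge K_0$, the solution of Eq. (3) satisfies*

$$|L(\infty)-L^{\rm B}(\infty)|\le C\left[\frac1{K_{\rm eff}}+\frac1{\sqrt{K(1+w_{\min})}}\right]|L^{\rm B}(\infty)|.\tag{14}$$

*The second term in the bracket can be omitted if $\gamma\ge8$.*

Here $|\cdot|$ is the Euclidean norm in flavor space. No condition is placed on $\gamma$, on $X$, or on the flavor ratios. Individual flavors may even be weakly washed out.

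The error is relative, so the result also applies when CP violation is tiny. It is always at most $CK_{\rm eff}^{-1/2}$. Moreover, $s^TWs=4K_{\rm eff}\zeta$ and $|s|^2\ge\zeta$ imply $w_{\min}\le CK_{\rm eff}$. The hypothesis therefore holds whenever all charges are strongly washed out, and the error is then at most $C/w_{\min}$.

The proof uses a complementarity contained in Eq. (5): a long-lived state forces $\zeta$ to be small, so it cannot coexist with strong back-reaction. We take $K_0\ge32$ throughout.

### 4.1 Properties of the decay flux

The inequalities $\mathcal K_0\le\mathcal K_1\le\mathcal K_2$ and $\mathcal K_1^2\le\mathcal K_0\mathcal K_2$ show that $u/\nu$ is decreasing and at most $1/z$. They also give, for $\tau'=\tau-t\ge0$,

$$\frac{u(\tau')}{u(\tau)},\ \frac{\nu(\tau')}{\nu(\tau)}\ \le\ e^{z-z'},\qquad z-z'\le\min(t,2t/z).\tag{15}$$

Since $\chi_w$ increases, delaying the decays can only raise the efficiency. An integration by parts therefore yields

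$$\int_0^\infty\dot\chi_w\,\nu\,d\tau\le\int_0^\infty\chi_wu\,d\tau\le\mathcal E(w,\gamma).\tag{16}$$

We need three further estimates, valid for all $\gamma,w>0$:

$$-\dot\Phi\le\frac2z\,\Phi,\tag{17}$$

$$\gamma\,h*\Phi\le(32+2\gamma)\,\Phi,\tag{18}$$

$$\mathcal P_w\Phi\le C\Phi+R_w,\qquad R_w\ge0,\qquad\int_0^\infty R_w\,d\tau\le C\min(1,w)\,\mathcal E(w,\gamma).\tag{19}$$

**Proof of Eq. (17):** We have $-\dot\Phi=\gamma(\Phi-u)\le\gamma\Phi$, which suffices if $\gamma z\le2$. Otherwise, Eq. (15) gives $\Phi\le\gamma u/(\gamma-2/z)$, which is the claim. In particular, $\Phi(\tau')\le e^{2(z-z')}\Phi(\tau)$.

**Proof of Eq. (18):** If $\gamma z\le8$, then

$$h*\Phi=\gamma\int_0^\tau t\,h(t)\,u(\tau-t)\,dt\le\gamma\tau\Phi,\qquad\gamma^2\tau\le32.$$

If $\gamma z\ge8$, then $\Phi(\tau-t)\le e^{\gamma t/2}\Phi(\tau)$, so that $h*\Phi\le2\Phi$.

**Proof of Eq. (19):** Where $wI(\tau)\le1$, we have $\mathcal P_w\Phi\le e\,w\nu\,\mathcal E(w,\gamma)$. We take this as $R_w$ on that range, and set $R_w=0$ elsewhere.

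Where $wI(\tau)\ge1$, put $\xi=w[I(\tau')-I(\tau)]$. From $\mathcal K_3\le5\mathcal K_2$ we have $I(\tau')/I(\tau)\ge e^{(z-z')/5}$. Equation (17) then gives

$$\Phi(\tau')\le[I(\tau')/I(\tau)]^{10}\,\Phi(\tau)\le(1+\xi)^{10}\,\Phi(\tau).$$

Using $\nu(\tau)\le\nu(\tau')$, we obtain $\mathcal P_w\Phi\le\Phi\int_0^\infty(1+\xi)^{10}e^{-\xi}d\xi$.

### 4.2 Short-lived states

Suppose that $\gamma\ge8$. Then $\gamma'\ge8$, and Eq. (15) gives $h'*\nu\le C\nu$.

The definitions of $\psi$ and $\Psi$ imply

$$\rho*u-\Phi=-\frac d{d\tau}(\psi*u),\qquad G*m-gm=-\frac d{d\tau}(\Psi*m).$$

We insert these into Eq. (10), use $\tilde W=\tilde W_0-4Kg\,vv^T$, and integrate by parts. In the eigenbasis of $\tilde W$, this yields the exact identity

$$Z_j(\infty)=v_j\Big[\mathcal E(w_j,\gamma)+\int_0^\infty\dot\chi_{w_j}\,(\psi*u+\Psi*m)\,d\tau\Big].\tag{20}$$

The first term is the Boltzmann result. By Eq. (9), $|\psi*u|\le C\nu/K$. We show below that

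$$|m|\le C\gamma'\nu/K_{\rm eff}.\tag{21}$$

It follows that $|\Psi*m|\le C\nu/K_{\rm eff}$. Equation (16) then bounds the integral in Eq. (20) by $C\mathcal E(w_j,\gamma)/K_{\rm eff}$. This proves Eq. (14), component by component.

**Weak back-reaction:** There is an absolute constant $C_1\ge1$ with $|G|*\nu\le C_1\nu$. Set $\zeta_0=1/(2C_1)$ and suppose $\zeta\le\zeta_0$. On any finite interval starting at $\tau=0$, Eqs. (10) and (11) give

$$\sup|y|/\nu\le C+\tfrac12\sup|y|/\nu.$$

Hence $|m|\le C\zeta\nu$. Since $\zeta\le4\gamma'/K$ by Eq. (5), we obtain Eq. (21).

**Strong back-reaction:** Suppose now that $\zeta>\zeta_0$. Then $1-b\ge\zeta_0/2$ and $\gamma'\ge K/C$, so it suffices to show $|Z|\le C/K_{\rm eff}$.

Let $r$ now denote the solution of Eq. (4) with zero initial data, with $u$ removed, and with $\nu\,q\cdot\mu$ replaced by $m$. Then $r_2=G*m$, and the pair $(r,Z)$ obeys a linear differential equation with the source $v\,\rho*u$.

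We first construct a norm that does not grow when this source is absent. Put $f=4K\nu\,\Omega^{1/2}Z$, so that $m=q\cdot f$. For a small constant $\varepsilon>0$, define

$$E=|Z|^2+\frac{S}{4K^2\nu},\qquad S=|r|^2-\frac{2\varepsilon X}{1+X^2}\,r_1r_2.$$

Differentiation gives

$$\frac12\dot E=-\frac{Q+\varepsilon J}{4K\nu}+\frac u\nu\,\frac S{8K^2\nu},$$

where

$$\begin{aligned}Q&=r_0^2+r_1^2+r_3^2+2r_0(cr_1+ar_3)+(1-\zeta)r_2^2+\sum_\alpha p_\alpha(f_\alpha-s_\alpha r_2)^2,\\ J&=\frac X{1+X^2}\Big[Xr_2^2-Xr_1^2-(r_1+cr_0)r_2+r_1(m-r_2)\Big].\end{aligned}$$

The first four terms of $Q$ are at least $(1-b)(r_0^2+r_1^2+r_3^2)$. Furthermore,

$$m-r_2=\sum_\alpha p_\alpha s_\alpha(f_\alpha-s_\alpha r_2)-(1-\zeta)r_2,$$

so the Cauchy-Schwarz inequality gives $(m-r_2)^2\le Q$.

With $\vartheta=X^2/(1+X^2)$, these bounds imply $J\ge\frac12\vartheta r_2^2-CQ$. Equation (6) and $1-b^2\ge\zeta_0$ imply $1-g\le\vartheta/\zeta_0$. We can therefore fix $\varepsilon$, depending only on $\zeta_0$, such that $S$ is comparable to $|r|^2$ and

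$$Q+\varepsilon J\ge\tfrac12Q+\tfrac12\varepsilon\vartheta r_2^2\ge C^{-1}(1-g\zeta)\,|r|^2.$$

Since $u/\nu\le1$, it follows that $\dot E\le0$ once $K_{\rm eff}$ exceeds a constant.

We now restore the source and write it as $v\nu F$, with $F=(\rho*u)/\nu$. Let $\hat r$ be the stationary solution for the constant drive $m=\zeta K/K_{\rm eff}$, and set $\hat Z=\Omega^{-1/2}s/(4K_{\rm eff})$. Because $1+\hat r_2=K/K_{\rm eff}$, the right-hand sides of the equations for $(r,Z)$ vanish at $F\,(\nu\hat r,\hat Z)$.

Stationarity gives $(1-b)|\hat r|^2\le|m||\hat r|$, and so $|\hat r|\le CK/K_{\rm eff}$. The difference $(r,Z)-F(\nu\hat r,\hat Z)$ vanishes initially. It obeys the source-free equation, with a forcing whose $\sqrt E$-norm is at most $C(|\dot F|+\sqrt\nu F)/K_{\rm eff}$. Hence

$$|Z|\le\frac C{K_{\rm eff}}\Big[\sup F+\int_0^\infty\big(|\dot F|+\sqrt\nu F\big)\,d\tau\Big].$$

For fixed $t$, the ratio $u(\tau-t)/\nu(\tau)$ is at most $e^t$. It decreases for $\tau\ge t$, because $u/\nu$ decreases. The supremum and the total variation of $F$ are therefore at most $2\int\rho(t)e^tdt\le C$. This proves Eq. (21).

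### 4.3 A long-lived state

Suppose finally that $\gamma\le8$. Then $h'=h$ and $\zeta\le2\gamma/K\le16/K$. We put

$$\delta=[K(1+w_{\min})]^{-1/2},$$

and note that $1/K\le C\delta$.

We work in the eigenbasis of $\tilde W_0$, where $Z_i(\infty)=v_i\int\chi_{d_i}y\,d\tau$. Equations (10) and (12) take the form

$$y=\rho*u+G*\sum_i\zeta_i\mathcal P_{d_i}y,\qquad y^{\rm B}=\Phi+g\sum_i\zeta_i\mathcal P_{d_i}y^{\rm B}.\tag{22}$$

We compare both with the reference vector $Z_i^0=v_i\,\mathcal E(d_i,\gamma)$. Set $\Lambda=|Z^0|/|v|$ and define the norm

$$\|y\|=\inf\Big\{k+\frac1\Lambda\int_0^\infty\tilde y\,d\tau\ :\ |y|\le k\Phi+\tilde y,\ \ k\ge0,\ \tilde y\ge0\Big\}.$$

Any function $y$ contributes at most $\|y\|\,|Z^0|$ to $|Z(\infty)|$.

Both linear operators in Eq. (22) have norm at most $C\delta$. On $L^1$, their norm is at most $2\zeta$. To estimate their action on $\Phi$, we use Eq. (19). Its first term is controlled by Eqs. (9), (17) and (18):

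$$\zeta\,|G|*\Phi\le\frac{C\gamma}K\,(\Phi+h*\Phi)\le\frac CK\,\Phi.$$

For its second term, we use $|Z^0|\ge|v_i|\,\mathcal E(d_i,\gamma)$ and $\zeta_i/|v_i|=(4K\zeta_i/d_i)^{1/2}$, omitting indices with $v_i=0$. This gives

$$\frac{\zeta_i}\Lambda\int_0^\infty R_{d_i}\,d\tau\le C\min(1,d_i)\,\frac{\zeta_i|v|}{|v_i|}\le C\zeta\sqrt K\,\min\big(d_i^{1/2},d_i^{-1/2}\big)\le C\delta,$$

where the last step uses $d_i\ge w_{\min}$.

For large $K_0$, the Neumann series of Eq. (22) converge. Since $\|\rho*u\|\le C$, we obtain

$$\|y-\rho*u\|\le C\delta,\qquad\|y^{\rm B}-\Phi\|\le C\delta.$$

It remains to compare the two sources. By Eqs. (9) and (17),

$$\Big|\int_0^\infty\chi_w(\rho*u-\Phi)\,d\tau\Big|=\Big|\int_0^\infty\dot\chi_w\,\psi*u\,d\tau\Big|\le-\frac CK\int_0^\infty\chi_w\dot\Phi\,d\tau\le\frac CK\,\mathcal E(w,\gamma).$$

Both $Z(\infty)$ and $Z^{\rm B}(\infty)$ therefore lie within $C\delta|Z^0|$ of $Z^0$. This completes the proof of Eq. (14).

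## 5. Strong washout approximation

### 5.1 Applicability of the late-time limit

The late-time approximation replaces the flux $\Phi$ by $u$. Equation (14) reduces its validity to a question about the function $\mathcal E$.

Define the freeze-out point $z_w$ by $wI=1$, so that $z_w\sim\ln w$. Let $w\to\infty$ with $\gamma z_w\to\theta$. The quantity $\theta$ is the slowest eigenvalue, called $\kappa$ in Ref. [1], evaluated at freeze-out. We claim that

$$\mathcal E(w,\gamma)\sim\begin{cases}\dfrac1{1-1/\theta}\,\dfrac1{wz_w},&2<\theta\le\infty,\\[2ex]\nu(0)\,\theta!\;e^{-\gamma z_w^2/2}=w^{-\theta/2+o(1)},&0\le\theta<2,\end{cases}\tag{23}$$

where $\theta!=\int_0^\infty x^\theta e^{-x}dx$ and $\nu(0)$ is the initial density.

To prove this, use $\Phi=-\dot n$ to write

$$\mathcal E=\chi_w(0)\,\nu(0)+\int n\,d\chi_w,\qquad n=\nu(0)e^{-\gamma\tau}+h*\nu.$$

Let $\xi=z-z_w$. In the window $|\xi|\le2\ln z_w$, the relations $wI\sim e^{-\xi}$ and $\nu\sim e^{-\xi}/(wz_w)$ hold uniformly. Below the window, $\chi_w\le e^{-z_w^2/2}$ is negligible. Above it, $d\chi_w$ has weight $O(z_w^{-2})$ and $n$ decreases, so this range is negligible as well.

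For $\theta>2$, Eq. (15) gives $\nu(0)e^{-\gamma\tau}\le\nu\,e^{-(\gamma-2/z)\tau}=o(\nu)$ in the window. It also justifies dominated convergence in the limit $\nu(\tau-x/\gamma)/\nu(\tau)\to e^{x/\theta}$. Thus $n\sim\nu/(1-1/\theta)$.

For $\theta<2$, we have $\gamma\tau'\le\gamma zz'/2$, and $\gamma z/2$ stays below a constant smaller than one. Hence

$$e^{\gamma\tau}\,h*\nu=\gamma\int_0^\tau e^{\gamma\tau'}\nu(\tau')\,d\tau'=O(\gamma)\to0,$$

so that $n\sim\nu(0)\,e^{-\gamma z_w^2/2}\,e^{-\gamma z_w\xi}$.

In both cases, the substitution $x=wI$ turns $d\chi_w$ into $e^{-x}dx$, and Eq. (23) follows.

For fixed flavor ratios $p_\alpha$, the criterion $\kappa\gg1$ is thus refined to a sharp threshold at $\kappa=2$. Above it, the late-time limit misses only the factor $\kappa/(\kappa-1)<2$. Below it, the asymmetry comes from a surviving relic of the initial population. It then exceeds the late-time estimate by the factor $K^{1-\kappa/2+o(1)}$.

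### 5.2 The regulator of the final asymmetry

Now let $K\to\infty$ with $X$ and the ratios of the Yukawa couplings fixed. Then $\theta=\infty$, and the relaxation criterion of Ref. [1] is satisfied arbitrarily well. Equations (14) and (23) give

$$\mu(\infty)\sim\frac{4\,W^{-1}\epsilon}{\ln K}.$$

Using $Ws=4K_{\rm eff}\,q$ and Eq. (6), we find

$$\mu_\alpha(\infty)\sim\frac{\epsilon_\alpha}{p_\alpha K_{\rm eff}\ln K}=\frac{\epsilon_\alpha\big|_{A_{\rm eff}\to A_\star}}{p_\alpha K\ln K},\qquad A_\star=\sqrt{1-\zeta}\;A_{\rm eff}.\tag{24}$$

The denominator containing $A_{\rm eff}$ has canceled between source and washout. Combining Eq. (1) with inverse decays alone underestimates the asymmetry by the factor

$$\frac K{K_{\rm eff}}=\frac{(\Delta M^2)^2+A_{\rm eff}^2}{(\Delta M^2)^2+A_\star^2},$$

which does not approach one as $K$ grows.

As an example, take $\lambda_{\alpha2}=e^{i\varphi}\lambda_{\alpha1}$, so that $\zeta=\sin^2\varphi$. The replacement in Eq. (24) reads

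$$\Big|\sum_\alpha\epsilon_\alpha\Big|=\frac12\,\frac{|X\sin2\varphi|}{X^2+\sin^2\varphi}\quad\longrightarrow\quad\frac12\,\frac{|X\sin2\varphi|}{X^2+\sin^2\varphi\cos^2\varphi}.$$

The corrected expression reaches $1/2$ for every CP-violating phase, at $|X|=|\sin\varphi\cos\varphi|$. At that point, the correction factor is $3/2$ for $\varphi=\pi/4$, and it is unbounded as $\varphi\to\pi/2$.

### 5.3 Relation to the light-neutrino masses

The identity

$$1-s_\alpha^2=\frac{|\lambda_{\alpha1}^2+\lambda_{\alpha2}^2|^2}{(|\lambda_{\alpha1}|^2+|\lambda_{\alpha2}|^2)^2}$$

implies

$$1-\zeta=\frac1{({\rm tr}Y)^2}\sum_\alpha\frac{|(\lambda\lambda^T)_{\alpha\alpha}|^2}{p_\alpha}.$$

Inserting this into Eq. (24) gives Eq. (2).

In models with approximate lepton number conservation, the Yukawa couplings can grow while $M_\nu$ stays fixed. The regulator $A_{\rm eff}$ grows with them, but $A_\star$ does not, provided the flavor ratios stay fixed. The resonance of Eq. (24) lies at $|\Delta M^2|=A_\star$, which can be far below the scale set by the widths.

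This resonance is within the domain of Eq. (14) when $K(1-\zeta)\gg1$. In the limit $\zeta\to1$, we find $K_{\rm eff}\to KX^2/(1+X^2)$, which reproduces the suppression of Ref. [6] at leading order in $\Gamma/\bar M$.

## 6. Conclusion

At strong effective washout, the final asymmetry of two quasi-degenerate neutrinos is fixed by three explicit quantities: the decay asymmetry $\epsilon_\alpha$, the width $\gamma$ of the longer-lived state, and the washout matrix $W$. We proved this with an error bound that is uniform over the oscillating, overdamped, aligned and pseudo-Dirac regimes. The result replaces the relaxation criterion of Ref. [1] by a sharp threshold, and the regulator of the final asymmetry by $A_\star$.

The scope of the result is that of Eq. (3). These equations are momentum-averaged, fully flavored and linear in the chemical potentials, and they use vacuum rates. Their thermal and relativistic corrections are not estimated here, and they matter if part of the asymmetry is fixed at $T\sim\bar M$. We assumed a thermal initial abundance, on which the result depends when $\kappa<2$.

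The bound controls the flavor vector $L$, so the relative error of $\sum_\alpha L_\alpha$ can be larger if the flavors nearly cancel. We have not evaluated the constants $C$ and $K_0$, and we have made no numerical comparison. The limits in Eqs. (23) and (24) are approached only logarithmically, so Eq. (13) should be used at finite $K$.
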